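\documentclass{article}

\usepackage[tbtags]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{times}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}

\title{LU factorization of a random matrix over a DVR:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M = LU$ be a Haar random $d \times d$ matrix over a complete
discrete valuation ring whose residue field has $q$ elements. Caruso
showed that the largest denominator in $L$ has valuation
$\log_q d + O(1)$ on average, with bounded standard deviation. We give a
short and self-contained proof of his estimates, in which all lower
bounds come from a single entry of the last row of $L$. The argument also
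improves the tail bound and the bound on the standard deviation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip

\noindent
\hrulefill

\bigskip

In this note, $R$ is a complete discrete valuation ring with fraction
field $K$, uniformizer $\pi$ and finite residue field of cardinality $q$.
We write $v_R$ for the valuation of $K$ such that $v_R(\pi) = 1$. We fix
an integer $d \geq 1$ and a random $d \times d$ matrix $M$ whose entries
are independent and follow the Haar probability measure of $R$.

The determinant of $M$ was studied by Abdel-Ghaffar \cite{abdel}, for
power series rings, and its elementary divisors by Evans \cite{evans}.
Motivated by losses of precision in $p$-adic computations, Caruso
\cite{caruso} estimated the valuation $V_L$ of the largest denominator in
the factor $L$ of $M = LU$. His proof, the only earlier one we know, runs
an elimination algorithm with column exchanges. It extracts $d(d+1)/2$
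random variables from the run and proves their independence by means of
measure-preserving bijections indexed by permutations. The resulting
lower bound on $V_L$ has the error term $v_R(\det M)$, which is
correlated with the main term. Handling it requires Abdel-Ghaffar's
theorem and, for the tail, an optimization over a cutoff.

The proof below needs none of these steps. We look at the first $d-1$
rows of $M$, find the column of $L$ with the worst denominator, and only
then reveal the last row. The last entry of that column has a numerator
which is independent of everything seen before. Its valuation $G$ gives
$$W - G \leq V_L \leq W,$$
where $W$ is the maximum of $d$ independent geometric variables,
\emph{one of which is $G$}. The estimate of the mean follows by taking
expectations, and that of the lower tail by symmetry.

Several ingredients are borrowed. Our variables $V_1, \ldots, V_{d-1}$
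agree with Caruso's, although they are defined differently; their
independence and the upper bound they give on $V_L$ are results of
\cite{caruso}, which we prove again. The two elementary integrations of
\S\ref{subsec:proofs} also follow that paper. Conditioning on some rows
and pairing another one with a normalized vector of their kernel is a
standard device for real random matrices. It is used by Sankar, Spielman
and Teng \cite[Lemma 3.2]{sst} and, for the LU factorization of a
Gaussian matrix, by Urschel \cite[Lemma 3.1]{urschel}. What is new, to
our knowledge, is the variable $G$ and the use we make of it.

The results are stated and proved in \S\ref{sec:estimates}. In
\S\ref{sec:compare}, on which the proofs do not depend, we compare them
with the statements printed in \cite{caruso}, two of which need a small
correction.

\section{Estimates for the denominators of $L$}
\label{sec:estimates}

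The leading principal minors of $M$ are nonzero polynomials in its
entries. Since the Haar measure of $R$ has no atom, Fubini's theorem
shows that almost surely none of them vanishes. From now on we ignore
events of probability zero. There is then a unique factorization
$M = LU$ over $K$ with $L$ lower triangular with $1$'s on the diagonal
and $U$ upper triangular and invertible. We put
$$V_L = - \min_{i,j} \, v_R(L_{i,j}) \in \N
\qquad \text{and} \qquad
E(q,d) = \sum_{n=1}^\infty \big[ 1 - (1-q^{-n})^d \big].$$
The following statements correspond to Theorem 1.1, Theorem 1.2 and
Corollary 1.3 of \cite{caruso}.

\begin{theo}
\label{th:mean}
We have
$$E(q,d) - \frac 1{q-1} \leq \E[V_L] \leq E(q,d),$$
and the first inequality is strict if and only if $d \geq 3$. Moreover
$-1 \leq E(q,d) - \log_q d \leq \frac 1{\log q}$. In particular
$|E(q,d) - \log_q d|$ is at most $\frac 1{\log 2}$, and at most $1$ when
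$q \geq 3$.
\end{theo}

\begin{theo}
\label{th:tail}
Let $v_0 = \log_q d - \frac 1 2$. For every real number $\ell > 0$,
$$\Prob\big[ \, |V_L - v_0| > \ell + \tfrac 1 2 \, \big]
\leq 2 q^{-\ell}.$$
\end{theo}

\begin{cor}
\label{cor:dev}
For all $q$ and $d$, the standard deviation of $V_L$ is less than $3.4$.
\end{cor}

If $d = 1$, then $V_L = 0$ and $E(q,1) = \frac 1{q-1} \leq
\frac 1{\log q}$, so all three statements hold. In the rest of this
section we assume $d \geq 2$.

\subsection{Two tools}

We first write the entries of $L$ as quotients of elements of $R$, and
then compare $V_L$ with a maximum of independent variables.

\subsubsection{Kernel vectors and the columns of $L$}

Call a column vector of $R^d$ \emph{primitive} if one of its coordinates
is a unit. Let $r_1, \ldots, r_d$ be the rows of $M$ and let
$1 \leq j < d$. As the leading minor of order $j-1$ is nonzero, the
system
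$$r_1 x = \cdots = r_{j-1} x = 0$$
has exactly one solution $x \in K^d$ whose $j$-th coordinate is $1$ and
whose subsequent coordinates are $0$. Multiply this solution by the power
of $\pi$ that makes it primitive, and call the result $x_j$. By
construction, \emph{$x_j$ is a measurable function of
$r_1, \ldots, r_{j-1}$ alone}.

\begin{lemma}
\label{lem:L}
For $1 \leq i \leq d$ and $1 \leq j < d$, we have
$L_{i,j} = \dfrac{r_i x_j}{r_j x_j}$.
\end{lemma}

\begin{proof}
Let $y$ be the $j$-th column of $U^{-1}$; its last nonzero coordinate is
the $j$-th one. Since $MU^{-1} = L$, we have $r_i y = L_{i,j}$ for all
$i$. In particular $r_i y = 0$ for $i < j$, so $x_j = cy$ for some
$c \in K^\times$. Hence $r_i x_j = c L_{i,j}$ and $r_j x_j = c$.
\end{proof}

\subsubsection{The random variables $V_j$ and $G$}

Call a random variable $X$ with values in $\N$ \emph{geometric} if
$\Prob[X \geq n] = q^{-n}$ for all $n \in \N$. Its mean is then
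$\frac 1{q-1}$.

For $1 \leq j < d$, set $V_j = v_R(r_j x_j)$. Let $J$ be the first index
at which $\max(V_1, \ldots, V_{d-1})$ is attained, and set
$$G = v_R(r_d \, x_J), \qquad W = \max(V_1, \ldots, V_{d-1}, G).$$

\begin{prop}
\label{prop:main}
The $d$ variables $V_1, \ldots, V_{d-1}, G$ are independent and
geometric, and
$$W - G \leq V_L \leq V_J \leq W.$$
\end{prop}

\begin{proof}
If $x$ is a fixed primitive vector and $r$ is a Haar random row, then
$v_R(rx)$ is geometric. Indeed, pick a coordinate $u$ of $x$ which is a
unit, and fix all coordinates of $r$ except the corresponding one, say
$t$. Then $rx = ut + c$ with $c \in R$ fixed, and this is divisible by
$\pi^n$ for exactly one of the $q^n$ classes of $t$ modulo $\pi^n$.

Now, for $1 \leq j \leq d$, the $j$-th variable of the list
$V_1, \ldots, V_{d-1}, G$ has the form $v_R(r_j x)$, where $x$ is
primitive and determined by $r_1, \ldots, r_{j-1}$. It is therefore
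geometric conditionally on these rows. The preceding variables of the
list are functions of the same rows, and the first assertion follows.

Since $r_i x_j \in R$, Lemma \ref{lem:L} gives $v_R(L_{i,j}) \geq -V_j$
for $j < d$. The last column of $L$ has its entries in $R$, so
$V_L \leq V_J \leq W$. Finally, the entries $L_{1,1}$ and $L_{d,J}$ have
valuations $0$ and $G - V_J$, so
$V_L \geq \max(0, V_J - G) = W - G$.
\end{proof}

\subsection{Proof of the estimates}
\label{subsec:proofs}

\subsubsection{The mean}

Here we prove Theorem \ref{th:mean}.

\paragraph{Comparison of $\E[V_L]$ with $E(q,d)$}

By independence, $\Prob[W \geq n] = 1 - (1-q^{-n})^d$, and summing over
$n \geq 1$ gives $\E[W] = E(q,d)$. Taking expectations in Proposition
\ref{prop:main}, we get
$$E(q,d) - \frac 1{q-1} \leq \E[V_L] \leq E(q,d).$$

It remains to decide when $V_L = W - G$ almost surely. This holds if
$d = 2$, because $L_{d,J}$ is then the only entry below the diagonal.
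Suppose $d \geq 3$. The event $v_R(M_{1,1}) > v_R(M_{2,1})$ has positive
probability and depends only on the first $d-1$ rows. It forces
$V_L \geq 1$, since $L_{2,1} = M_{2,1}/M_{1,1}$. Conditionally on these
rows, we have $G \geq V_J$, that is $W - G = 0$, with probability
$q^{-V_J} > 0$. Thus $V_L > W - G$ with positive probability, and the
first inequality is strict.

\paragraph{Comparison of $E(q,d)$ with $\log_q d$}

The function $f(t) = 1 - (1-q^{-t})^d$ decreases on $[0,\infty)$ and
$f(0) = 1$. Hence $E(q,d) = \sum_{n \geq 1} f(n)$ lies between $I-1$ and
$I$, where, with $y = 1-q^{-t}$,
$$I = \int_0^\infty f(t) \, \mathrm{d}t
= \frac 1{\log q} \int_0^1 \frac{1-y^d}{1-y} \, \mathrm{d}y
= \frac 1{\log q} \Big( 1 + \frac 1 2 + \cdots + \frac 1 d \Big).$$
The sum in parentheses lies between $\log d$ and $1 + \log d$. So
$-1 \leq E(q,d) - \log_q d \leq \frac 1{\log q}$, and the last assertion
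of the theorem follows from $\log 2 < 1 < \log 3$. \qed

\subsubsection{The tails}

We turn to Theorem \ref{th:tail}. Let $n \in \N$. From $V_L \leq W$ and
the union bound, we obtain
\begin{equation}
\label{eq:upper}
\Prob[V_L \geq n] \leq d \, q^{-n}.
\end{equation}
For the lower tail, recall that $V_L \geq V_J - G$, that $G$ is
independent of $V_J$, and that $\Prob[G = g] = q^n \, \Prob[G = g+n]$ for
$g \in \N$. Therefore
\begin{equation}
\label{eq:lower}
\begin{split}
\Prob[V_L < n] \leq \Prob[V_J < G+n]
& = q^n \sum_{g \geq 0} \Prob[G = g+n] \, \Prob[V_J < g+n] \\
& \leq q^n \, \Prob[V_J < G] \leq \frac{q^n} d.
\end{split}
\end{equation}
The last step is by symmetry: each of $V_1, \ldots, V_{d-1}, G$ has the
same probability of being strictly larger than all the others, and these
$d$ events are disjoint.

Apply \eqref{eq:upper} with $n = \lceil \log_q d + \ell \rceil$, and
\eqref{eq:lower} with
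$n = \lceil \log_q d - 1 - \ell \rceil \leq \log_q d - \ell$. (If the
latter integer is negative, the event $V_L < n$ is empty.) As $V_L$ is an
integer, we find
$$\Prob[V_L > \log_q d + \ell] \leq q^{-\ell}
\qquad \text{and} \qquad
\Prob[V_L < \log_q d - 1 - \ell] \leq q^{-\ell}.$$
The union of these two events is the event of Theorem \ref{th:tail}. \qed

\medskip

As for Corollary \ref{cor:dev}, the variance of $V_L$ is at most
\begin{align*}
\E[(V_L - v_0)^2]
& = \int_0^\infty 2t \, \Prob\big[ |V_L - v_0| > t \big] \, \mathrm{d}t \\
& \leq \frac 1 4 + \int_0^\infty (2\ell+1) \cdot 2q^{-\ell} \,
\mathrm{d}\ell
= \frac 1 4 + \frac 2{\log q} + \frac 4{\log^2 q}.
\end{align*}
This bound is largest for $q = 2$, where it is less than
$11.5 < 3.4^2$. \qed

\section{Some remarks on the original statements}
\label{sec:compare}

All comments in this section concern the arXiv version of \cite{caruso},
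dated December 2012.

\paragraph{The lower bound on the mean}

Theorem 1.1 of \cite{caruso} asserts the strict inequality
$E(q,d) - \frac 1{q-1} < \E[V_L]$ for every $d$. We have seen that
equality holds for $d = 1$ and $d = 2$, so Theorem \ref{th:mean} contains
that assertion in every case where it is true. The argument of
\cite{caruso} gives the lower bound
$E(q,d) - \sum_{i=1}^d \frac 1{q^i-1}$, the sum being the mean of
$v_R(\det M)$. This sum is then said to be less than $\frac 1{q-1}$,
although its first term already has that value. Replacing the determinant
by $G$ thus also closes a gap in the proof of the stated constant.

\paragraph{The tail bound}

The bound in Theorem 1.2 of \cite{caruso} is
\begin{equation}
\label{eq:old}
\frac q{q-1} \cdot q^{-\ell} \cdot (2 + \ell \log q),
\end{equation}
which is always larger than our $2q^{-\ell}$; it leads there to the
constant $6.5$ in place of $3.4$. The proof in \cite{caruso} uses the
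same center $v_0 = \log_q d - \frac 1 2$ as we do, but the displayed
statement has $\log_q d + \frac 1 2$. This sign is a misprint, and the
statement is false if it is kept. Indeed, take $d = q$ and
$\ell = \frac 1 2$. The event $|V_L - \frac 3 2| > 1$ contains the event
$V_L = 0$. By Proposition \ref{prop:main}, its probability is therefore
at least $\Prob[V_J = 0] = (1 - \frac 1 q)^{q-1} > \frac 1 e$, whereas
\eqref{eq:old} tends to $0$ as $q$ grows.

\begin{thebibliography}{9}

\bibitem{abdel}
K.~A.~S.~Abdel-Ghaffar,
\emph{The determinant of random power series matrices over finite
fields}, Linear Algebra Appl. \textbf{315} (2000), 139--144.

\bibitem{caruso}
X.~Caruso,
\emph{Random matrix over a DVR and LU factorization},
arXiv:1212.0308 (2012).

\bibitem{evans}
S.~N.~Evans,
\emph{Elementary divisors and determinants of random matrices over a
local field}, Stochastic Process. Appl. \textbf{102} (2002), 89--102.

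\bibitem{sst}
A.~Sankar, D.~A.~Spielman and S.-H.~Teng,
\emph{Smoothed analysis of the condition numbers and growth factors of
matrices}, SIAM J. Matrix Anal. Appl. \textbf{28} (2006), 446--476;
arXiv:cs/0310022.

\bibitem{urschel}
J.~Urschel,
\emph{On the growth factor of random matrices},
arXiv:2610.06785 (2026).

\end{thebibliography}

\end{document}
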